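\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^1}
\newcommand{\Id}{\mathbb{I}_3}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rb}{\overline{\rho}}

\begin{document}
\title[Radiation hydrodynamics with vacuum]{A direct proof of local existence for compressible radiation hydrodynamic equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Zhu on the existence and uniqueness of local strong solutions to the three-dimensional isentropic radiation hydrodynamic equations with large data and vacuum. The solution comes from one application of the contraction principle in Lagrangian coordinates. The density is never approximated by a positive one, the absorption and scattering forces are never differentiated in time, and all far-field densities are treated together. We also show that an integrability condition on the emission rate, which is used but not stated in the original theorem, is necessary and sufficient for its conclusion.
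\end{abstract}

\maketitle

\section{Introduction}

A viscous gas that exchanges momentum with a radiation field is described by the compressible Navier-Stokes equations coupled to a transfer equation \cite{Pom}. In the isentropic case, the radiation intensity $I(\omega,t,x)$, the density $\rho(t,x)\geq0$ and the velocity $u(t,x)$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\displaystyle \frac1c I_t+\Omega\cdot\nabla I=A_r,\\[6pt]
\rho_t+\dv(\rho u)=0,\\[4pt]
\displaystyle (\rho u)_t+\dv(\rho u\otimes u)+\nabla p_m(\rho)+Lu=-\frac1c\int A_r\Omega\dd\omega .
\end{cases}
\end{equation}
Here $x\in\R^3$, $c$ is the speed of light, $\omega=(v,\Omega)\in\R^+\times S^2$ consists of the frequency and the direction of a photon, and $\mathrm{d}\omega=\mathrm{d}\Omega\dd v$. The pressure is $p_m(\rho)=A\rho^\gamma$ with $A>0$, $\gamma>1$. The Lam\'e operator is
\[
Lu=-\dv\TT(\nabla u),\qquad \TT(G)=\mu(G+G^\top)+\lambda(\operatorname{tr}G)\Id,
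\]
where $\mu>0$ and $\lambda+\frac23\mu\geq0$. The collision term consists of an emission rate $S(\omega,t,x)$ and of absorption and scattering terms, which carry a factor $\rho$:
\begin{equation}\label{coll}
A_r=S+\rho\,Q_\rho I,\qquad Q_\rho I=-(\sigma[\rho]+\kappa)I+\int K(\omega,\omega')I(\omega')\dd\omega'.
\end{equation}
In the notation of \cite{LZ}, $\sigma[\rho]=\sigma(\omega,t,x,\rho(t,x))$, $K=\frac{v}{v'}\overline\sigma_s$ and $\kappa(\omega)=\int\overline\sigma_s'\dd\omega'$. We prescribe
\begin{equation}\label{data}
(I,\rho,u)|_{t=0}=(I_0,\rho_0,u_0),
\end{equation}
and the state at spatial infinity is $(0,\rb,0)$ for a constant $\rb\geq0$.

For the Navier-Stokes equations without radiation, strong solutions with vacuum were constructed under a compatibility condition by Salvi-Stra\v{s}kraba \cite{SS}, Choe-Kim \cite{ChK}, Cho-Choe-Kim \cite{CCK} and Cho-Kim \cite{CK}. Starting from those results, Gong-Li-Liu-Zhang \cite{GLLZ} removed the compatibility condition in a class of less regular solutions.

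For radiating flows, Ducomet-Feireisl-Ne\v{c}asov\'a \cite{DFN} obtained global weak solutions of a related model. The local strong theory of \eqref{sys}-\eqref{data} with vacuum is due to Li-Zhu \cite{LZ}; see also \cite{LZ2} for heat-conducting flows in bounded domains. Following \cite{CK}, they solve a linearized problem with initial density $\rho_0+\delta$, derive estimates uniform in $\delta$, let $\delta\to0$ by compactness, and then iterate. The convergence of the iteration is proved separately for $\rb>0$ and $\rb=0$. Approximation by positive densities is also the basis of recent work on other coupled systems, such as \cite{LYZ}.

Our aim is to prove the existence and uniqueness theorem of \cite{LZ} directly. The proof rests on three observations.
\begin{enumerate}
\item In Lagrangian coordinates the principal part of the momentum equation is $\rho_0\partial_t+L$, whose coefficients do not depend on time. The spectral theorem reduces it to scalar equations, whether or not $\rho_0$ vanishes.
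\item The absorption and scattering forces contain the factor $\rho$, so they can be subtracted from the acceleration. The difference satisfies an equation in which their time derivatives do not occur.
\item All iterates have the same coefficient $\rho_0$ in front of the time derivative. Thus the term $(\rho_1-\rho_2)u_t$, which causes the distinction between $\rb>0$ and $\rb=0$, does not arise.
\end{enumerate}

Several ingredients are known. Lagrangian coordinates were already used for viscous compressible flows by Nash \cite{Na}. Our fixed point formulation follows Danchin \cite{Da} and Danchin-Mucha \cite{DM1}, where the density is bounded away from zero. In the presence of vacuum, observation (3) was used by Danchin-Mucha \cite{DM2} to prove uniqueness for incompressible flows, and Lagrangian coordinates are customary in one dimension \cite{LX}. The solvability of degenerate equations such as $(\rho_0z)_t+Lz=f$ is classical \cite[Chapter III]{Sh}, although we include a proof. So is the device of contracting in a weak norm on a ball of a strong norm \cite{Ka}. The contribution here is to combine these ideas with observation (2), in Lemma \ref{lin}, so as to construct the three-dimensional solution with vacuum at once.

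We fix $3<q\leq6$ and write $|f|_r=\|f\|_{L^r(\R^3)}$ and
\begin{gather*}
W=H^1\cap W^{1,q},\qquad \D=\{f\in L^6:\nabla f\in L^2\},\\
D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\},\qquad D^k=D^{k,2}.
\end{gather*}
The norm of $\D$ is $|\nabla f|_2$. We abbreviate $L^r(0,T;Y)$, $C([0,T];Y)$ and $L^r(\R^+\times S^2;Y)$ to $L^r_T(Y)$, $C_T(Y)$ and $L^r_\omega(Y)$. For vectors and matrices, $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv G)_i=\sum_j\partial_jG_{ij}$.

By Sobolev's inequalities, $H^1\subset L^2\cap L^6$, the space $W$ is a Banach algebra of bounded H\"older continuous functions, and
\[
|\nabla f|_3\leq C\|f\|_W,\qquad \|fg\|_{H^1}\leq C\|f\|_W\|g\|_{H^1}.
\]
For $u\in\D$ we have $|u|_6\leq C|\nabla u|_2$ and $|u|_\infty\leq C\|\nabla u\|_{H^1}$. We also use the classical estimates for singular and fractional integrals \cite{St}: for $r=2,q$, $u\in\D$ and $f\in L^1\cap L^2$,
\begin{equation}\label{CZ}
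|\nabla^2u|_r\leq C|Lu|_r,\qquad |\nabla^2\Delta^{-1}f|_r\leq C|f|_r,\qquad |\nabla\Delta^{-1}f|_2\leq C|f|_{6/5}.
\end{equation}

We now state the assumptions on the coefficients. For scattering, we assume
\begin{equation}\label{scat}
\|K(\omega,\cdot)\|_{L^2}\in L^1_\omega\cap L^2_\omega,\qquad \kappa\in L^2_\omega\cap L^\infty_\omega .
\end{equation}
For absorption, fix $T_0>0$, and for $0<T\leq T_0$ set
\[
\mathcal R_T=\{\rho\geq0:\ \rho-\rb\in C_T(W),\ \rho_t\in L^\infty_T(L^2\cap L^q)\}.
\]
We assume that there is an increasing function $M$ such that, for $\rho,\rho_1,\rho_2\in\mathcal R_T$ and $r=2,q$, the following inequalities hold pointwise in time:
\begin{equation}\label{abs}
\begin{cases}
\|\sigma[\rho]\|_{(L^2_\omega\cap L^\infty_\omega)(L^\infty)}\leq M(|\rho|_\infty),\\[3pt]
\|\nabla(\sigma[\rho])\|_{(L^2_\omega\cap L^\infty_\omega)(L^r)}\leq M(|\rho|_\infty)(1+|\nabla\rho|_r),\\[3pt]
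\|(\sigma[\rho])_t\|_{L^2_\omega(L^2)}\leq M(|\rho|_\infty)(1+|\rho_t|_2),\\[3pt]
|\sigma[\rho_1]-\sigma[\rho_2]|\leq\overline\sigma\,|\rho_1-\rho_2|,\quad
\|\overline\sigma\|_{(L^2_\omega\cap L^\infty_\omega)(L^\infty)}\leq M(|\rho_1|_\infty+|\rho_2|_\infty).
\end{cases}
\end{equation}
The function $\overline\sigma$ may depend on $\rho_1$ and $\rho_2$.

\begin{remark}
Conditions \eqref{scat}-\eqref{abs} are among the hypotheses of \cite{LZ}. The two conditions on $K$ correspond to the values $\lambda_1=\frac12$ and $\lambda_1=1$ there, both of which are used in that paper.
\end{remark}

Section 2 contains the statements. In Section 3 we solve two linear problems, estimate the nonlinear terms and prove the main theorem. Section 4 shows that our condition on the emission rate cannot be omitted.

\section{Main results}

We use the notion of solution of \cite{LZ}.

\begin{definition}[Strong solutions]\label{def}
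A strong solution of \eqref{sys}-\eqref{data} on $[0,T]$ is a triple $(I,\rho,u)$ such that
\begin{gather}
I\in L^2_\omega(C_T(W)),\qquad I_t\in L^2_\omega(C_T(L^2\cap L^q)),\label{regI}\\
\rho\geq0,\qquad \rho-\rb\in C_T(W),\qquad \rho_t\in C_T(L^2\cap L^q),\notag\\
u\in C_T(\D\cap D^2)\cap L^2_T(D^{2,q}),\qquad u_t\in L^2_T(\D),\qquad \sqrt\rho\,u_t\in L^\infty_T(L^2),\notag
\end{gather}
and \eqref{sys} holds in the sense of distributions, with initial values $I_0$, $\rho_0$, $\rho_0u_0$ for $I$, $\rho$, $\rho u$.
\end{definition}

With this regularity, the last requirement says that \eqref{sys} holds almost everywhere and that $I(0)=I_0$, $\rho(0)=\rho_0$, $\rho_0u(0)=\rho_0u_0$. Let $A_r^0$ be the collision term of the initial data, and denote the force due to emission by
\[
F(t,x)=-\frac1c\int S\,\Omega\dd\omega .
\]

\begin{theorem}[\textbf{Local existence and uniqueness}]\label{main}
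Assume \eqref{scat}-\eqref{abs} and
\begin{gather}
S\in L^2_\omega(C^1([0,T_0];W))\cap C^1([0,T_0];L^1_\omega(L^1\cap L^2)),\label{S}\\
F\in L^2(0,T_0;L^q).\label{F}
\end{gather}
Let
\[
I_0\in L^2_\omega(W),\qquad \rho_0\geq0,\qquad \rho_0-\rb\in W,\qquad u_0\in\D\cap D^2,
\]
and suppose that, for some $g_1\in L^2$,
\begin{equation}\label{comp}
Lu_0+\nabla p_m(\rho_0)+\frac1c\int A^0_r\Omega\dd\omega=\sqrt{\rho_0}\,g_1 .
\end{equation}
Then \eqref{sys}-\eqref{data} has a unique strong solution on $[0,T_*]$ for some $T_*\in(0,T_0]$. Moreover, $u(0)=u_0$ on all of $\R^3$.
\end{theorem}

This is \cite[Theorem 2.1]{LZ} with condition \eqref{F} made explicit. That condition is not in the statement there, but it is used: the last estimate in the proof of \cite[Lemma 3.4]{LZ} requires $\int|A_r|_q\dd\omega\in L^2(0,T)$. The next result shows that it has to be included, and that Theorem \ref{main} covers every case in which the conclusion of \cite[Theorem 2.1]{LZ} is true.

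\begin{theorem}[\textbf{Necessity of the emission condition}]\label{nec}
Assume the hypotheses of Theorem \ref{main} other than \eqref{F}. If a strong solution exists on $[0,T]$, $T\leq T_0$, then $F\in L^2_T(L^q)$. There are data satisfying these hypotheses for which $F\notin L^2_T(L^q)$ for every $T>0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{LZ}, the identity $u(0)=u_0$ is obtained under a condition on the initial vacuum set. No such condition is needed here.
\end{remark}

\begin{remark}[\textbf{Other pressure laws}]
The proofs use only that $p_m\in C^1([0,\infty))$.
\end{remark}

\section{Construction and uniqueness of strong solutions}

In this section $0<T\leq T_0$. The letter $C$ denotes constants that may depend on $T_0$, on the coefficients and on the norms of the data. They do not depend on $T$, or on the parameters $R$ and $\varepsilon$ introduced below.

Stresses and velocity gradients will be measured in the same space $Z_T$, defined by the norm
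\[
\|G\|_{Z_T}=\|G\|_{L^\infty_T(H^1)}+\|G\|_{L^2_T(W)}+\|G_t\|_{L^2_T(L^2)} .
\]
An element of $Z_T$ belongs to $C_T(L^2)$, and hence satisfies its $H^1$ bound at every time. Velocities will belong to
\[
E_T=\{w\in L^\infty_T(\D):\nabla w\in Z_T\}\subset H^1(0,T;\D).
\]

\subsection{The linear problems with vacuum}\ \\

We begin with the equation
\begin{equation}\label{lame}
\rho_0(w_t-g)+Lw=\dv\Sigma .
\end{equation}
The following lemma is the only place where the degeneracy has to be dealt with. Note that it requires no time derivative of $g$.

\begin{lemma}[\textbf{The velocity}]\label{lin}
\emph{(i)} Let $\Sigma\in Z_T$ and $g\in L^\infty_T(H^1)$, and suppose that $Lu_0-\dv\Sigma(0)=\sqrt{\rho_0}\,g_0$ with $g_0\in L^2$. Then \eqref{lame} has a solution $w\in E_T$ such that $w(0)=u_0$, $\sqrt{\rho_0}(w_t-g)\in C_T(L^2)$ and
\begin{equation}\label{high}
\|\nabla w\|_{Z_T}\leq C\big(|\nabla u_0|_2+|g_0|_2+\|\Sigma\|_{Z_T}+\|g\|_{L^\infty_T(H^1)}\big).
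\end{equation}

\emph{(ii)} If $w\in E_T$ solves \eqref{lame} with $\Sigma,\,g,\,\sqrt{\rho_0}\,w_t\in L^2_T(L^2)$ and $\rho_0w(0)=0$, then
\begin{equation}\label{low}
\|\nabla w\|_{L^2_T(L^2)}\leq C\big(\|\Sigma\|_{L^2_T(L^2)}+\|g\|_{L^2_T(L^2)}\big).
\end{equation}
In particular, the solution in \emph{(i)} is unique.
\end{lemma}

\begin{proof}
Equip $\mathcal V=\{\varphi\in\D:\sqrt{\rho_0}\,\varphi\in L^2\}$ with the inner product $m+a$, where
\[
m(\varphi,\psi)=\int\rho_0\,\varphi\cdot\psi\dd x,\quad
a(\varphi,\psi)=\int\big(\mu\nabla\varphi:\nabla\psi+(\lambda+\mu)\dv\varphi\dv\psi\big)\dd x .
\]
Since $a(\varphi,\varphi)\geq\mu|\nabla\varphi|_2^2$, this is a separable Hilbert space. Cutting off and mollifying shows that $C_c^\infty$ is dense in it.

(i) We take $z=w_t-g$ as the unknown, so that $w=u_0+\int_0^t(z+g)\dd s$. By the hypothesis on $u_0$, equation \eqref{lame} is equivalent to
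\begin{equation}\label{z}
\rho_0z+L\int_0^tz\dd s=-\sqrt{\rho_0}\,g_0+\dv\int_0^tG\dd s,\qquad G=\Sigma_t+\TT(\nabla g)\in L^2_T(L^2).
\end{equation}

The form $m$ is represented on $\mathcal V$ by a self-adjoint operator lying between $0$ and the identity. By the spectral theorem, there are a $\sigma$-finite measure $\nu$, a unitary map $\varphi\mapsto\hat\varphi$ of $\mathcal V$ onto $L^2(\nu)$ and a function $0\leq b\leq1$ such that
\[
m(\varphi,\psi)=\int b\,\hat\varphi\hat\psi\dd\nu,\qquad a(\varphi,\psi)=\int(1-b)\,\hat\varphi\hat\psi\dd\nu .
\]
Apply the Riesz representation theorem in the closures of $\sqrt b\,L^2(\nu)$ and $\sqrt{1-b}\,L^2(\nu)$. It gives $h$, and $k(t)$ depending linearly on $G(t)$, such that for all $\varphi\in\mathcal V$,
\begin{align*}
-\int\sqrt{\rho_0}\,g_0\cdot\varphi\dd x&=\int\sqrt b\,h\hat\varphi\dd\nu, & \|h\|_{L^2(\nu)}&\leq|g_0|_2,\\
-\int G(t):\nabla\varphi\dd x&=\int\sqrt{1-b}\,k(t)\hat\varphi\dd\nu, & \|k(t)\|_{L^2(\nu)}&\leq\mu^{-1/2}|G(t)|_2 .
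\end{align*}
To solve \eqref{z}, it therefore suffices to solve the scalar equations
\[
b\hat z+(1-b)\int_0^t\hat z\dd s=\sqrt b\,h+\sqrt{1-b}\int_0^tk\dd s .
\]
Where $b=0$, take $\hat z=k$. Where $b>0$, take the solution of
\[
b\hat z_t+(1-b)\hat z=\sqrt{1-b}\,k,\qquad \hat z(0)=h/\sqrt b,
\]
which satisfies $(b\hat z^2)_t+(1-b)\hat z^2\leq k^2$. In both cases $\sqrt b\,\hat z$ is continuous in $t$, and
\[
b\hat z(t)^2+(1-b)\int_0^t\hat z^2\dd s\leq h^2+\int_0^Tk^2\dd s\qquad(0\leq t\leq T).
\]
Integrating with respect to $\nu$, we obtain a solution $z\in L^2_T(\mathcal V)$ of \eqref{z} with
\begin{equation}\label{zest}
\|\sqrt{\rho_0}\,z\|_{L^\infty_T(L^2)}+\|\nabla z\|_{L^2_T(L^2)}\leq C\big(|g_0|_2+\|G\|_{L^2_T(L^2)}\big).
\end{equation}
Dominated convergence gives $\sqrt b\,\hat z\in C_T(L^2(\nu))$. Since $\sqrt b\,\hat\varphi\mapsto\sqrt{\rho_0}\,\varphi$ is an isometry, $\sqrt{\rho_0}\,z\in C_T(L^2)$.

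Estimate \eqref{zest} bounds $\nabla w_t=\nabla z+\nabla g$ in $L^2_T(L^2)$, and hence $\nabla w$ in $L^\infty_T(L^2)$. It also bounds $\rho_0z$ in $L^\infty_T(L^2)\cap L^2_T(L^6)\subset L^2_T(L^q)$. As $Lw=\dv\Sigma-\rho_0z$, \eqref{CZ} then bounds $\nabla^2w$ in $L^\infty_T(L^2)\cap L^2_T(L^q)$. This proves \eqref{high}.

(ii) We have $\sqrt{\rho_0}\,w=\int_0^t\sqrt{\rho_0}\,w_t\dd s\in H^1(0,T;L^2)$. Thus $w(t)\in\mathcal V$ may be used as a test function, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}|\sqrt{\rho_0}\,w|_2^2+\mu|\nabla w|_2^2\leq C|g|_2|\sqrt{\rho_0}\,w|_2+|\Sigma|_2|\nabla w|_2 .
\]
Young's and Gronwall's inequalities give \eqref{low}.
\end{proof}

The transfer equation is linear once the density is given. We solve it in the original coordinates.

\begin{lemma}[\textbf{The radiation intensity}]\label{rad}
Let $\rho\in\mathcal R_T$ and $\|\rho-\rb\|_{C_T(W)}\leq\Lambda$. Then $\eqref{sys}_1$ has a unique solution $I$ in the class \eqref{regI} with $I(0)=I_0$. The field
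\[
f[\rho]=-\frac1c\int(Q_\rho I)\,\Omega\dd\omega
\]
satisfies, for any such densities $\rho,\rho_1,\rho_2$,
\begin{equation}\label{f}
\|f[\rho]\|_{L^\infty_T(W)}\leq C_\Lambda,\qquad
\|f[\rho_1]-f[\rho_2]\|_{L^\infty_T(L^2)}\leq C_\Lambda\|\rho_1-\rho_2\|_{L^\infty_T(L^2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=W$ or $Y=L^2$. Multiplication by $\rho(t)$ is bounded on $Y$, and
\[
\|Q_\rho I(\omega)\|_Y\leq\alpha(\omega,t)\|I(\omega)\|_Y+\|K(\omega,\cdot)\|_{L^2}\|I\|_{L^2_\omega(Y)},
\]
where $\alpha=C\big(|\kappa|+|\sigma[\rho]|_\infty+\|\nabla(\sigma[\rho])\|_{L^2\cap L^q}\big)$. By \eqref{scat}-\eqref{abs}, $\alpha(\cdot,t)$ is bounded in $L^2_\omega\cap L^\infty_\omega$. Hence, at every time,
\begin{equation}\label{Q}
\|Q_\rho I\|_{(L^1_\omega\cap L^2_\omega)(Y)}\leq C_\Lambda\|I\|_{L^2_\omega(Y)} .
\end{equation}
The operators $(U(t)I)(\omega,x)=I(\omega,x-ct\Omega)$ form a strongly continuous group of isometries of $L^2_\omega(Y)$. Integration along rays turns the problem into
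\begin{equation}\label{duh}
I(t)=U(t)I_0+c\int_0^tU(t-s)(S+\rho\,Q_\rho I)(s)\dd s .
\end{equation}
By \eqref{Q}, Picard iteration gives a unique solution of this linear equation in $C_T(L^2_\omega(W))$, with norm at most $C_\Lambda$. The first bound in \eqref{f} follows from \eqref{Q}.

We next check \eqref{regI}. Since $A_r\in L^2_\omega(L^2_T(W))$, reading \eqref{duh} for fixed $\omega$ gives $I\in L^2_\omega(C_T(W))$. Then $S$, $\rho\kappa I$ and $\rho\int KI\dd\omega'$ all belong to this space. By \eqref{abs} and Fubini's theorem, for almost every $\omega$ the function $\sigma[\rho](\omega)$ is bounded by $C_\Lambda$ and has its time derivative in $L^2_T(L^2)$. It is therefore continuous in measure as a function of $t$, and multiplication by it preserves $C_T(L^2\cap L^q)$. Thus $I_t=cA_r-c\,\Omega\cdot\nabla I\in L^2_\omega(C_T(L^2\cap L^q))$.

Finally, let $\delta$ denote the difference of the quantities attached to $\rho_1$ and $\rho_2$. Then
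\[
\delta(Q_\rho I)=Q_{\rho_1}\delta I-(\delta\sigma)I_2,\qquad \delta A_r=\rho_1\,\delta(Q_\rho I)+(\delta\rho)\,Q_{\rho_2}I_2 .
\]
Both $I_2$ and $Q_{\rho_2}I_2$ are bounded in $L^2_\omega(L^\infty)$, so \eqref{abs} and \eqref{Q} give
\[
\|\delta(Q_\rho I)\|_{L^1_\omega(L^2)}+\|\delta A_r\|_{L^2_\omega(L^2)}\leq C_\Lambda\big(\|\delta I\|_{L^2_\omega(L^2)}+|\delta\rho|_2\big).
\]
By \eqref{duh} and Gronwall's inequality, $\|\delta I(t)\|_{L^2_\omega(L^2)}\leq C_\Lambda\|\delta\rho\|_{L^\infty_T(L^2)}$. The second bound in \eqref{f} follows.
\end{proof}

\subsection{Estimates in Lagrangian coordinates}\ \\

Let $R\geq1$, and let $\varepsilon\in(0,1]$ be so small that $\|\xi\|_W\leq\varepsilon$ implies $|\xi|_\infty\leq\frac12$ for matrix fields $\xi$. We assume that
\begin{equation}\label{small}
\sqrt T\,R^2\leq\varepsilon,
\end{equation}
and we work in the ball
\[
\mathcal B=\{w\in E_T:\|\nabla w\|_{Z_T}\leq R\},\qquad d(w_1,w_2)=\|\nabla(w_1-w_2)\|_{L^2_T(L^2)} .
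\]
For $w\in\mathcal B$ define
\[
X(t,y)=y+\int_0^tw(s,y)\dd s,\qquad \xi=\nabla X-\Id,\qquad J=\det\nabla X,\qquad B=(\nabla X)^{-1}.
\]
Then $\|\xi\|_{C_T(W)}\leq\sqrt T R\leq\varepsilon$, so $|\xi|\leq\frac12$. Hence $X(t)$ is a $C^1$ diffeomorphism of $\R^3$, and $\nabla X$, $B$, $J$, $J^{-1}$ are bounded by absolute constants. Compositions with $X$ and $X^{-1}$ are always taken at fixed time.

\begin{lemma}[\textbf{The change of variables}]\label{cv}
Let $w,w_1,w_2\in\mathcal B$ and $d=d(w_1,w_2)$.

\emph{(i)} Composition with $X(t)$ or $X(t)^{-1}$ has norm at most $C$ on $L^r$ and $W^{1,r}$, $2\leq r\leq6$. Both operations preserve $C_T(W^{1,r})$ and $Z_T$, and $\|G\circ X\|_{Z_T}\leq C\|G\|_{Z_T}$.

\emph{(ii)} If $\beta$ is a fixed function, smooth near $\{|\xi|\leq\frac12\}$, with $\beta(0)=0$, then
\[
\|\beta(\xi)\|_{C_T(W)}\leq C\sqrt TR,\qquad \|\beta(\xi)G\|_{Z_T}\leq C\sqrt TR\,\|G\|_{Z_T}.
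\]

\emph{(iii)} At every time, and for every $\phi\in W$,
\[
|\xi_1-\xi_2|_2\leq\sqrt T\,d,\qquad |\phi\circ X_1-\phi\circ X_2|_2\leq C\sqrt T\,d\,\|\phi\|_W .
\]
\end{lemma}

\begin{proof}
(i) The bounds at fixed time follow from
\[
\nabla(\phi\circ X)=(\nabla\phi\circ X)\nabla X,\qquad \nabla(\phi\circ X^{-1})=(\nabla\phi\,B)\circ X^{-1}.
\]
Since $|w|\leq CR$, the map $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz. Thus $t\mapsto\phi\circ X(t)^{\pm1}$ is continuous in $L^r$ for $\phi\in C_c^\infty$, and by density for $\phi\in L^r$. As $\nabla X,B\in C_T(L^\infty)$, the space $C_T(W^{1,r})$ is preserved.

Bi-Lipschitz maps preserve first order Sobolev spaces, with the usual chain rule \cite[Theorem 2.2.2]{Zi}. Applying this to $H^1((0,T)\times\R^3)$, we see that $Z_T$ is preserved and that $(G\circ X)_t=G_t\circ X+w\cdot(\nabla G\circ X)$. The last bound follows because $\|w\|_{L^2_T(L^\infty)}\leq C\sqrt TR\leq C$.

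(ii) The first bound is the chain rule. It controls $\beta(\xi)G$ in $L^\infty_T(H^1)\cap L^2_T(W)$ and $\beta(\xi)G_t$ in $L^2_T(L^2)$. Since $\xi_t=\nabla w$, the remaining term satisfies
\[
\|\beta(\xi)_t\,G\|_{L^2_T(L^2)}\leq C\sqrt T\,\|\nabla w\|_{L^\infty_T(L^4)}\|G\|_{L^\infty_T(L^4)}\leq C\sqrt TR\,\|G\|_{Z_T}.
\]

(iii) The first bound is the Cauchy-Schwarz inequality in time, and it implies $|X_1-X_2|_6\leq C\sqrt T\,d$. For $0\leq\theta\leq1$, the map $X^\theta=\theta X_1+(1-\theta)X_2$ is associated with an element of the convex set $\mathcal B$. So (i) gives
\[
|\phi\circ X_1-\phi\circ X_2|_2\leq|X_1-X_2|_6\int_0^1|\nabla\phi\circ X^\theta|_3\dd\theta\leq C\sqrt T\,d\,|\nabla\phi|_3
\]
for smooth $\phi$, and then for all $\phi\in W$ by density.
\end{proof}

We now attach a triple $(I,\rho,u)$ to each $w\in\mathcal B$. Put
\begin{equation}\label{euler}
u=w\circ X^{-1},\qquad \rho=(\rho_0/J)\circ X^{-1},\qquad P=p_m(\rho_0/J)-p_m(\rb).
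\end{equation}
By Lemma \ref{cv}(ii), $\rho_0/J-\rb=\rho_0-\rb+\rho_0(J^{-1}-1)$ is bounded by $C$ in $C_T(W)$. So is $P$, because $p_m\in C^1$. The time derivatives of both functions are bounded pointwise by $C|\nabla w|$. With Lemma \ref{cv}(i), we obtain
\begin{equation}\label{rhoP}
\|\rho-\rb\|_{C_T(W)}+\|P\|_{C_T(W)}+\|P\|_{Z_T}\leq C,\qquad \rho-\rb\in Z_T .
\end{equation}
The same lemma gives $\nabla u=(\nabla w\,B)\circ X^{-1}\in Z_T$, so $u\in E_T$. By the chain rule and Jacobi's formula $J_t=J\operatorname{tr}(\nabla w\,B)$,
\begin{equation}\label{chain}
\big(J\,\rho\circ X\big)_t=J\,\big(\rho_t+\dv(\rho u)\big)\circ X,\qquad w_t=(u_t+u\cdot\nabla u)\circ X .
\end{equation}
Since $J\,\rho\circ X=\rho_0$, the continuity equation holds, and consequently $\rho\in\mathcal R_T$. We take for $I$ the solution given by Lemma \ref{rad}. The first two equations of \eqref{sys} are then satisfied.

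To rewrite the third, let $H=\nabla\Delta^{-1}F$, so that $\dv H=F$. By \eqref{CZ}, \eqref{S} and \eqref{F},
\begin{equation}\label{H}
H\in C^1([0,T_0];H^1)\cap L^2(0,T_0;W),\qquad\text{hence}\qquad \|H\|_{Z_T}\leq C .
\end{equation}
In view of \eqref{coll} and the continuity equation, the momentum equation reads
\[
\rho\big(u_t+u\cdot\nabla u-f[\rho]\big)=\dv\mathbb S,\qquad \mathbb S=\TT(\nabla u)+H-\big(p_m(\rho)-p_m(\rb)\big)\Id .
\]
The substitution $x=X(t,y)$ in $\int\mathbb S:\nabla\varphi\dd x$, with $\varphi\in C_c^1$, gives Piola's identity
\[
J\,(\dv\mathbb S)\circ X=\dv\big(J(\mathbb S\circ X)B^\top\big).
\]
Therefore $(I,\rho,u)$ satisfies the momentum equation if and only if
\begin{equation}\label{lag}
\rho_0\big(w_t-g[w]\big)+Lw=\dv\Sigma[w],
\end{equation}
where
\begin{gather*}
g[w]=f[\rho]\circ X,\qquad \Sigma[w]=N(\xi)\nabla w+\Pi,\\
N(\xi)G=J\,\TT(GB)B^\top-\TT(G),\qquad \Pi=J\,(H\circ X-P\,\Id)B^\top .
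\end{gather*}
Both $N(\xi)$ and $JB^\top-\Id$ are smooth functions of $\xi$ that vanish at $\xi=0$.

\begin{lemma}[\textbf{The nonlinear terms}]\label{nl}
For $w,w_1,w_2\in\mathcal B$ we have $\Pi\in C_T(H^1)$ and
\begin{gather}
\|\Sigma[w]\|_{Z_T}+\|g[w]\|_{L^\infty_T(H^1)}\leq C,\label{nl1}\\
\|\Sigma[w_1]-\Sigma[w_2]\|_{L^2_T(L^2)}+\|g[w_1]-g[w_2]\|_{L^2_T(L^2)}\leq C\varepsilon\,d(w_1,w_2).\label{nl2}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{cv}, \eqref{rhoP} and \eqref{H} give $\Pi\in C_T(H^1)$, $\|\Pi\|_{Z_T}\leq C$ and
\[
\|N(\xi)\nabla w\|_{Z_T}\leq C\sqrt TR^2\leq C.
\]
The bound for $g[w]$ follows from \eqref{f} and \eqref{rhoP}. This proves \eqref{nl1}.

For \eqref{nl2}, write $d=d(w_1,w_2)$. Since $p_m$ is locally Lipschitz, we have pointwise
\[
|\Sigma[w_1]-\Sigma[w_2]|\leq C\varepsilon|\nabla(w_1-w_2)|+C\big(1+|\nabla w_2|+|H|_\infty\big)|\xi_1-\xi_2|+C|H\circ X_1-H\circ X_2| .
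\]
By Lemma \ref{cv}(iii), the norm of the right side in $L^2_T(L^2)$ is at most
\[
C\varepsilon d+C\sqrt T\,d\,\big(1+\|\nabla w_2\|_{L^2_T(W)}+\|H\|_{L^2_T(W)}\big)\leq C\varepsilon d .
\]
Next,
\begin{align*}
(\rho_1-\rho_2)\circ X_1&=\rho_0(J_1^{-1}-J_2^{-1})+(\rho_2\circ X_2-\rho_2\circ X_1),\\
g[w_1]-g[w_2]&=(f[\rho_1]-f[\rho_2])\circ X_1+(f[\rho_2]\circ X_1-f[\rho_2]\circ X_2).
\end{align*}
The first identity and Lemma \ref{cv}(iii), with $\phi=\rho_2-\rb$, give $|\rho_1-\rho_2|_2\leq C\sqrt T\,d$. The second identity, \eqref{f} and the same lemma then give $|g[w_1]-g[w_2]|_2\leq C\sqrt T\,d$.
\end{proof}

Neither $u_0$ nor the compatibility condition has been used in this subsection.

\subsection{Proof of Theorem \ref{main}}\ \\

\noindent\underline{Step 1}. The fixed point. For every $w\in\mathcal B$ we have $\xi(0)=0$, and so
\[
\Sigma[w](0)=H(0)-\big(p_m(\rho_0)-p_m(\rb)\big)\Id .
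\]
Thus \eqref{comp} says that $Lu_0-\dv\Sigma[w](0)=\sqrt{\rho_0}\,g_0$, where
\[
g_0=g_1-\frac{\sqrt{\rho_0}}{c}\int(Q_{\rho_0}I_0)\big|_{t=0}\,\Omega\dd\omega
\]
belongs to $L^2$ by \eqref{Q}. Let $\Phi(w)$ be the solution given by Lemma \ref{lin}(i) for $\Sigma=\Sigma[w]$ and $g=g[w]$. Lemmas \ref{lin} and \ref{nl} give
\begin{equation}\label{contr}
\|\nabla\Phi(w)\|_{Z_T}\leq C_1,\qquad d\big(\Phi(w_1),\Phi(w_2)\big)\leq C\varepsilon\,d(w_1,w_2),
\end{equation}
with $C_1\geq1$ and $C$ independent of $R$, $\varepsilon$ and $T$. Take $R=C_1$. Choose $\varepsilon$ so that $C\varepsilon\leq\frac12$, both here and in \eqref{cont} below, and then choose $T=T_*$ satisfying \eqref{small}.

The ball $\mathcal B$ contains $0$, and it is closed in $L^2_T(\D)$ by weak lower semicontinuity of norms. Hence the contraction $\Phi:\mathcal B\to\mathcal B$ has a fixed point $w$. This function solves \eqref{lag} with $w(0)=u_0$. The triple $(I,\rho,u)$ attached to it therefore solves \eqref{sys} and takes the initial value $(I_0,\rho_0,u_0)$.

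\medskip
\noindent\underline{Step 2}. Regularity. By Lemma \ref{lin}(i), $\zeta=\sqrt{\rho_0}(w_t-g[w])$ belongs to $C_T(L^2)$. All terms of
\[
Lw=\dv\big(N(\xi)\nabla w+\Pi\big)-\sqrt{\rho_0}\,\zeta
\]
are continuous in time as distributions in space, so this equation holds at every time. Subtracting it at two times and using \eqref{CZ}, we find
\begin{equation}\label{cont}
\begin{split}
\|\nabla w(t)-\nabla w(s)\|_{H^1}\leq{}& C\varepsilon\|\nabla w(t)-\nabla w(s)\|_{H^1}+CR\,\|N(\xi(t))-N(\xi(s))\|_W\\
&+C\|\Pi(t)-\Pi(s)\|_{H^1}+C|\zeta(t)-\zeta(s)|_2+|\nabla w(t)-\nabla w(s)|_2 .
\end{split}
\end{equation}
The first term on the right is absorbed, and the others tend to zero as $s\to t$. Thus $\nabla w\in C_T(H^1)$, and Lemma \ref{cv} gives $u\in C_T(\D\cap D^2)$. It follows that
\[
\rho_t=-u\cdot\nabla\rho-\rho\dv u\in C_T(L^2\cap L^q).
\]
By \eqref{euler} and \eqref{chain},
\begin{equation}\label{acc}
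|\sqrt\rho\,(u_t+u\cdot\nabla u)|_2=|\sqrt{\rho_0}\,w_t|_2 .
\end{equation}
Since $\zeta$, $g[w]$ and $u\cdot\nabla u$ lie in $L^\infty_T(L^2)$, so does $\sqrt\rho\,u_t$. The other properties in Definition \ref{def} are contained in $u\in E_T$, \eqref{rhoP} and Lemma \ref{rad}.

\medskip
\noindent\underline{Step 3}. Uniqueness. Let $(I,\rho,u)$ be any strong solution. We first show that, for a short time, it is attached to some $w$ as in Section 3.2.

The field $u$ is bounded and continuous, and $\nabla u\in L^2_T(W)$. It therefore has a flow $X$ of class $C^1$ in $y$, and $\xi=\nabla X-\Id$ satisfies
\[
\xi_t=G(\Id+\xi),\qquad \xi(0)=0,\qquad G=(\nabla u)\circ X .
\]
For small $T$ we have $|\xi|\leq\frac12$. Then $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz, and $\nabla u\in Z_T$ implies $G\in Z_T$. Solving the linear equation for $\xi$ in the Banach algebra $W$ shows that $\xi\in C_T(W)$. Hence $w=u\circ X=X_t$ satisfies
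\[
\nabla w=G(\Id+\xi)\in L^\infty_T(H^1)\cap L^2_T(W),\qquad \nabla w_t=G_t(\Id+\xi)+G\nabla w\in L^2_T(L^2),
\]
that is, $w\in E_T$. Choose $R\geq\max(1,\|\nabla w\|_{Z_T})$ and then decrease $T$ until \eqref{small} holds. This does not increase the norm, so $w\in\mathcal B$.

By \eqref{chain} and the continuity equation, $J\,\rho\circ X=\rho_0$. By the uniqueness in Lemma \ref{rad}, $(I,\rho,u)$ is then the triple attached to $w$. Thus $w$ solves \eqref{lag}. Moreover $\rho_0w(0)=\rho_0u_0$, and $\sqrt{\rho_0}\,w_t\in L^\infty_T(L^2)$ by \eqref{acc}.

Given two strong solutions with the same data, carry this out with common values of $R$ and $T$. Lemma \ref{lin}(ii), applied to $w_1-w_2$, and \eqref{nl2} give
\[
d(w_1,w_2)\leq C\varepsilon\,d(w_1,w_2).
\]
For small $\varepsilon$ this forces $w_1=w_2$, so the solutions agree near $t=0$. By continuity, there is a largest $t_0\leq T_*$ such that they agree on $[0,t_0]$. The argument just given does not use \eqref{comp}, so if $t_0<T_*$ it can be repeated from their common value at $t_0$. Hence $t_0=T_*$. \qed

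\section{Necessity of the condition on the emission rate}

\begin{proof}[Proof of Theorem \ref{nec}]
\underline{Step 1}. Necessity. A strong solution satisfies
\[
F=\rho u_t+\rho u\cdot\nabla u+\nabla p_m(\rho)+Lu-\rho f[\rho].
\]
Here $\rho u_t\in L^\infty_T(L^2)\cap L^2_T(L^6)\subset L^2_T(L^q)$. The other terms on the right belong to $L^2_T(L^q)$ by Definition \ref{def} and \eqref{Q}. Hence $F\in L^2_T(L^q)$.

\medskip
\noindent\underline{Step 2}. An example. Since $q>2$, there are $0\leq\phi_j\in C_c^\infty(\R^3)$ with
\[
|\phi_j|_1+|\phi_j|_2\leq2^{-j},\qquad |\phi_j|_q\geq j\qquad(j\geq1).
\]
Choose disjoint intervals $V_j\subset\R^+$ of lengths $\ell_j=2^j(1+\|\phi_j\|_W^2)$, and set
\[
S(v,\Omega,x)=(1+\Omega_1)\sum_{j\geq1}\ell_j^{-1}\mathbf 1_{V_j}(v)\phi_j(x)\geq0 .
\]
This function does not depend on time. It satisfies \eqref{S}, because
\[
\|S\|^2_{L^2_\omega(W)}\leq C\sum_j\ell_j^{-1}\|\phi_j\|_W^2<\infty,\qquad
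\|S\|_{L^1_\omega(L^1\cap L^2)}\leq C\sum_j2^{-j}<\infty .
\]
The force $F=-\frac{4\pi}{3c}\big(\sum_j\phi_j,0,0\big)$ belongs to $L^2$ but not to $L^q$. Take zero absorption and scattering coefficients, $I_0=0$, $\rho_0=\rb=1$ and $u_0=0$. Then \eqref{comp} holds with $g_1=-F$, so every hypothesis of Theorem \ref{main} other than \eqref{F} is satisfied. By Step 1, there is no strong solution on any time interval.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} \textbf{83} (2004), 243--275.

\bibitem{CK} Y. Cho and H. Kim, Existence results for viscous polytropic fluids with vacuum, \emph{J. Differential Equations} \textbf{228} (2006), 377--411.

\bibitem{ChK} H. J. Choe and H. Kim, Strong solutions of the Navier-Stokes equations for isentropic compressible fluids, \emph{J. Differential Equations} \textbf{190} (2003), 504--523.

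\bibitem{Da} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, \emph{Ann. Inst. Fourier} \textbf{64} (2014), 753--791; arXiv:1201.6203.

\bibitem{DM1} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier-Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} \textbf{65} (2012), 1458--1480; arXiv:1107.2763.

\bibitem{DM2} R. Danchin and P. B. Mucha, The incompressible Navier-Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 1351--1385; arXiv:1705.06061.

\bibitem{DFN} B. Ducomet, E. Feireisl and \v{S}. Ne\v{c}asov\'a, On a model in radiation hydrodynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{28} (2011), 797--812.

\bibitem{GLLZ} H. Gong, J. Li, X.-G. Liu and X. Zhang, Local well-posedness of isentropic compressible Navier-Stokes equations with vacuum, arXiv:1905.07851.

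\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} \textbf{58} (1975), 181--205.

\bibitem{LX} J. Li and Z. Xin, Entropy-bounded solutions to the compressible Navier-Stokes equations: with far field vacuum, arXiv:1710.06571.

\bibitem{LZ} Yachun Li and S. Zhu, Existence results for compressible radiation hydrodynamic equations with vacuum, arXiv:1312.5337.

\bibitem{LZ2} Yachun Li and S. Zhu, Existence results and blow-up criterion of compressible radiation hydrodynamic equations, arXiv:1407.7830.

\bibitem{LYZ} Yinghua Li, J. Yin and H. Zheng, Local existence and uniqueness for the 3D compressible Navier-Stokes/Cahn-Hilliard system with vacuum, arXiv:2610.11193.

\bibitem{Na} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, \emph{Bull. Soc. Math. France} \textbf{90} (1962), 487--497.

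\bibitem{Pom} G. C. Pomraning, \emph{The Equations of Radiation Hydrodynamics}, Pergamon Press, Oxford, 1973.

\bibitem{SS} R. Salvi and I. Stra\v{s}kraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{40} (1993), 17--51.

\bibitem{Sh} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, Providence, 1997.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{Zi} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, New York, 1989.

\end{thebibliography}

\end{document}
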